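\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\SS{\mathbb{S}}
\def\CP{\mathbb{CP}^\infty}
\def\cO{\mathscr{O}}
\def\cP{\mathscr{P}}
\def\cJ{\mathscr{J}}
\def\cA{\mathcal{A}}
\def\M{\mathbf{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Disk}{Disk}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
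\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The anomaly of Heegaard--Floer gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shende and Zhou showed that the Fukaya categories of symmetric powers of surfaces, with 2-periodic integer coefficients, glue along intervals. Over an arbitrary commutative ring spectrum, we classify all monoidal functors which obey this gluing law and have the same values on three discs. They are the null-homotopies of one map out of $\CP\wedge MTSO(2)$. Over any $MU$-algebra, this map is the Maslov obstruction. It follows that such a theory is unique up to an invertible twist, and exists over an even ring spectrum exactly when the ring is 2-periodic. Over periodic complex bordism it can be made symmetric monoidal, once the symmetry of the target is twisted. A twist is already necessary with periodic integer coefficients.
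\end{abstract}

\section{Introduction}

Heegaard--Floer theory \cite{OS} attaches to a surface the Fukaya categories of its symmetric powers \cite{LOT,Auroux}. These categories can be reassembled after the surface is cut along arcs. This was first seen algebraically, in characteristic two \cite{DM,MR}. Shende and Zhou \cite{SZ} proved it geometrically and coherently, over the ring $\Z[u^{\pm1}]$ with $|u|=2$. They remark that their argument carries over to other coefficients, given Maslov data on the symmetric powers and a version of the Fukaya category which satisfies sectorial descent.

Here we construct such theories directly, over ring spectra, and show that there are no others. We determine the space of theories, with all their functoriality and monoidal coherences. We use the following model for the category of surfaces of \cite{SZ}.

\begin{definition}
An object of $\cO$ is a compact oriented surface without closed components, with finitely many boundary points (the \emph{stops}) deleted. The morphism spaces consist of orientation preserving open embeddings. The monoidal structure is disjoint union.

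A \emph{polygon} is a disc with $m\ge1$ stops. Its \emph{vertices} are its $m$ boundary components, and its \emph{sides} are its stops. We write $D$, $I$, $T$ for the polygons with $1$, $2$, $3$ vertices, and $\cP\subset\cO$ for the full subcategory of disjoint unions of polygons.
\end{definition}

The strip $I$ is an algebra in $\cO$. A \emph{gluing configuration} is an open cover $\Sigma=\Sigma_L\cup\Sigma_R$ in $\cO$ whose overlap $A$ is a union of strips, each a collar of a stop of $\Sigma_L$ and of a stop of $\Sigma_R$. A monoidal functor $F$ \emph{satisfies gluing} if
$$F(\Sigma_L)\otimes_{F(A)}F(\Sigma_R)\to F(\Sigma)$$
is always an equivalence. The tensor product is the realization of the bar construction.

Let $R$ be a nonzero $\E_\infty$-ring, and let $\St_R$ be the category of presentable $R$-linear categories. The target used in \cite{SZ} is the category $\St_R^\N$ of $\N$-graded objects; we call the grading \emph{weight}. We must allow its symmetry to be twisted. The group $B\Pic(R)$ of categories equivalent to $\Mod_R$ acts on $\St_R$. Fix $1\le k\le\infty$. An $\E_k$-map $\kappa:\Z\to B^2\Pic(R)$ is a multiplicative family of $B\Pic(R)$-torsors, and convolution makes
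$$\St_R^\kappa:=\prod_{n\ge0}\St_R\times_{B\Pic(R)}\kappa(n)$$
an $\E_k$-monoidal category. As an $\E_1$-map, $\kappa$ is null. So the underlying monoidal category is always $\St_R^\N$.

\begin{definition}\label{def:theory}
A \emph{Heegaard--Floer theory} is an $\E_k$-monoidal functor $F=\bigoplus F_n:\cO\to\St_R^\kappa$ which satisfies gluing and has the following values.
\begin{enumerate}
\item[(a)] On $D$, $I$ and $T$, the map $\Mod_R\to F_0$ induced by the empty surface is an equivalence. Moreover $F_1(I)\simeq\Mod_R$, and $F_{\ge1}(D)=F_{\ge2}(I)=F_{\ge3}(T)=0$.
\item[(b)] Let $u,v,w$ be the vertices of $T$ in cyclic order. There is an equivalence $F_1(T)\simeq\mathrm{Fun}(\Delta^1,\Mod_R)$ under which the strips along $uv$, $uw$, $vw$ send generators of $F_1(I)$ to $(0\to R)$, $(R=R)$, $(R\to0)$.
\item[(c)] The strips along any two sides of $T$ induce an equivalence $F_1(I)\otimes F_1(I)\to F_2(T)$.
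\end{enumerate}
We call the theory \emph{monoidal} if $k=1$ and \emph{symmetric} if $k=\infty$.
\end{definition}

\begin{example}\label{ex:SZ}
By \cite[Theorems 1.5 and 1.8, and \S5.1]{SZ}, $\Fuk\circ\Sym$ is a monoidal Heegaard--Floer theory over $\Z[u^{\pm1}]$. (Condition (b) fixes an orientation convention.) Our proofs do not use this fact.
\end{example}

Let $MTSO(2)$ be the Thom spectrum of the negative of the universal plane bundle over $BSO(2)$, and put
$$\M:=\Sigma^\infty\CP\wedge MTSO(2).$$
This spectrum is connective and has $j+1$ cells in dimension $2j$, and no others. We write $\mathrm{wt}:\M\to H\Z$ for its truncation. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a map of spectra $\alpha:\M\to\Sigma^2\pic(\SS)$ with the following property. For all $R$, $k$ and $\kappa$, the space of $\E_k$-monoidal Heegaard--Floer theories with values in $\St_R^\kappa$ is equivalent, naturally in $R$, to the space of null-homotopies of the $\E_k$-map
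$$\alpha_R+\kappa\circ\mathrm{wt}:\ \Omega^\infty\M\to B^2\Pic(R).$$
\end{theorem}

We call $\alpha$ the \emph{anomaly}. We will see that $\Omega^\infty\M$ is the group completion of the colimit of $\coprod_n\Sym^nU$ over all disjoint unions $U$ of open discs. The tangent bundles of the symmetric powers therefore give a map $\tau:\M\to ku$. The \emph{Maslov obstruction} is the composite
$$\mu:\ \M\xrightarrow{\tau}ku\xrightarrow{\partial}\Sigma^2ko\xrightarrow{\Sigma^2J}\Sigma^2\pic(\SS),$$
where $\partial$ is the cofibre of complexification, with its sign fixed in Section \ref{sec:calc}. A null-homotopy of $\mu_R$ is a multiplicative system of Maslov data, in the sense of \cite{LurieRot,NadlerShende}. Call a ring spectrum \emph{even} if its odd homotopy groups vanish.

\begin{theorem}\label{thm:maslov}
If $R$ is an $\E_\infty$-algebra over an even $\E_\infty$-ring, for instance over $MU$ or $\Z$, then $\alpha_R\simeq\mu_R$ as maps of spectra.
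\end{theorem}

Over such rings, then, Heegaard--Floer theories are exactly the multiplicative systems of Maslov data. We write $MUP$ and $MOP$ for periodic complex and unoriented bordism, with their Thom $\E_\infty$-structures.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Two theories with the same target differ by twisting by an $\E_k$-map $\Omega^\infty\M\to B\Pic(R)$, which is unique up to homotopy.
\item If a theory exists over $R$, then $\Sigma^2R\simeq R$. For even $R$, this condition is also sufficient for the existence of a monoidal theory. In particular there is one over $KU$ and over every Lubin--Tate spectrum.
\item There is a symmetric theory over $MUP$, for a certain twist $\kappa_0$. Every symmetric theory over $\Z[u^{\pm1}]$ with twist $\kappa_0$ lifts to $MUP$.
\item If a symmetric theory with trivial twist exists over $R$, then $\Sigma R\simeq R$. There is such a theory over $MOP$.
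\end{enumerate}
\end{corollary}

By (1), gluing and the three values in Definition \ref{def:theory} characterize $\Fuk\circ\Sym$ up to an invertible twist. By (3), up to such a twist it is the reduction of a theory over $MUP$.

\begin{remark}
In \cite{SZ}, $\Fuk\circ\Sym$ is said to be symmetric monoidal for the untwisted convolution. By (4), the symmetry has to be twisted. Their gluing theorem involves only the monoidal structure and is not affected.

The obstruction is visible in $K_0$. Sign the classes $A,B,C$ of the sides of $T$ so that $A+B+C=0$. Multiplication by a side is additive, and $A^2=B^2=C^2=0$. An untwisted symmetry would make distinct sides commute, so that $AB=-AC=BC=-AB$. But $AB$ is the class of a generator of $F_2(T)$, which has infinite order over $\Z[u^{\pm1}]$. Geometrically, exchanging the factors of $I\times I$ reverses the orientation of a cotangent fibre, and so acts by an odd shift.
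\end{remark}

The first step of the proof holds for any target.

\begin{theorem}\label{thm:polygons}
Let $\mathcal C$ be a presentably $\E_k$-monoidal category. Restriction is an equivalence from $\E_k$-monoidal functors $\cO\to\mathcal C$ which satisfy gluing, to $\E_k$-monoidal functors $\cP\to\mathcal C$ which satisfy gluing for a polygon cut along one strip. Its inverse is left Kan extension.
\end{theorem}

On a polygon, the axioms produce a category with one exceptional object for each noncrossing partition of the vertices. We show that such a category exists over the sphere, is unique, and has automorphism group $\Pic(R)$. All the coherences of a theory then amount to trivializing one gerbe. The base of this gerbe has only even cells, so over an even ring the gerbe is determined by two integers, which we compute.

Several ingredients are borrowed. In weight one, the gluing of polygons is due to Dyckerhoff and Kapranov \cite{DK}, and the anomaly was found and identified over the sphere by Lurie \cite{LurieRot}. Theorem \ref{thm:polygons} is a multiplicative analogue of the construction in \cite{DK}. Its proof combines Hatcher's surgery on arcs \cite{Hatcher} with methods from factorization homology \cite{AF}. The category of a single polygon is the paracyclic higher Waldhausen construction of Dyckerhoff, Jasso and Walde \cite{DJW} and Beckert \cite{Beckert}. Dyckerhoff, Jasso and Lekili identified it with the Fukaya category of a symmetric power of a disc, and proposed gluing these categories \cite{DJL}. Our axioms for it are modelled on Honda's contact category of a disc and its bypass triangles \cite{Mathews,Cooper,HT}.

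Two questions remain open. We expect that $\alpha\simeq\mu$ already over $\SS$, but have not proved it. So for rings outside Theorem \ref{thm:maslov}, the classification is in terms of $\alpha$, of which we compute only the leading term. We also do not determine the twist which relates $\Fuk\circ\Sym$ to the theory over $MUP$.

\vspace{2mm}\noindent{\bf Notation.}
Categories are $\infty$-categories, and a category is \emph{contractible} if its classifying space $|\cdot|$ is. Functors between objects of $\St_R$ are $R$-linear and preserve colimits, $\Hom$ denotes the mapping $R$-module, and generation is under colimits and shifts.

We identify a polygon $V$ with its cyclically ordered set of vertices. Since spaces of arcs in a disc have contractible components, $\cP$ is equivalent to an ordinary category. A morphism $P\to V$ is a map on vertices with a linear order on each fibre. The resulting cyclic order on the vertices of $P$ must restrict to the given one on each component, and no two components may cross.

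\section{Reduction to polygons}

In this section we prove Theorem \ref{thm:polygons}.

\subsection{Arc systems}

An \emph{arc system} in $\Sigma\in\cO$ is a finite set of disjoint, properly embedded compact arcs. These are actual subsets of $\Sigma$, and trivial or parallel arcs are allowed. Let $z$ be a finite set of interior points. A system $\Gamma$ \emph{fills} $(\Sigma,z)$ if it avoids $z$ and each component of $\Sigma\setminus\Gamma$ is a polygon containing at most one point of $z$. Filling systems exist, and still fill when arcs avoiding $z$ are added. They form a poset $\Fill(\Sigma,z)$ under reverse inclusion. We omit $z$ when it is empty.

The \emph{core} of $P\in\cP$ is the compact surface obtained by removing small open half-discs around the stops. Restricting embeddings of $P$ to its core is a homotopy equivalence.

\begin{lemma}\label{lem:fill}
Let $K\subset\Sigma$ be an embedded core, possibly empty, with at most one point of $z$ in each component. The poset of $\Gamma\in\Fill(\Sigma,z)$ disjoint from $K$ is contractible.
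\end{lemma}

\begin{proof}
We show that the inclusion of any finite subposet $X$ is null-homotopic.

Suppose first that $K$ is empty. We induct on the least size of a filling system. If it is zero, the poset has a terminal object. Otherwise take an arc $\beta$ of a smallest filling system, in general position with respect to each arc occurring in $X$. Suppose these arcs meet $\beta$. Let $x$ be the intersection point nearest to a fixed endpoint of $\beta$, let $\beta_0\subset\beta$ be the segment between the two, and let $\gamma$ be one of the arcs through $x$.

The frontier of a thin neighbourhood of $\gamma\cup\beta_0$ consists of a parallel copy of $\gamma$ and two more arcs $\gamma',\gamma''$. These two avoid $z$ and all arcs occurring in $X$ which are disjoint from $\gamma$. Together they meet $\beta$ once less than $\gamma$ does. In each system containing $\gamma$, first add $\gamma',\gamma''$ and then delete $\gamma$. The result fills, since deleting $\gamma$ attaches an unmarked triangle to another polygon. Each step gives an order preserving map comparable with the previous one, and so is a homotopy. Repeating this, we reach systems disjoint from $\beta$. Adding $\beta$ is a further homotopy into a copy of $\Fill(\Sigma\setminus\beta,z)$, which is contractible by induction.

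For general $K$, let $\Gamma_0$ be the frontier of a neighbourhood of $K$, so thin that it misses the arcs of $X$ and contains no further points of $z$. Adding $\Gamma_0$ is a homotopy into a copy of the poset of filling systems of the complement of this neighbourhood.
\end{proof}

\begin{lemma}\label{lem:svk}
For $P\in\cP$, the map $\colim_{\Gamma\in\Fill(\Sigma)}\Emb(P,\Sigma\setminus\Gamma)\to\Emb(P,\Sigma)$ is an equivalence. The same holds, with $\Fill(\Sigma,z)$, for embeddings which carry given framed points, one in each component of $P$, to given framed points $z$.
\end{lemma}

\begin{proof}
Replace $P$ by its core, so that the diagram consists of open subsets. A space is the homotopy colimit of a diagram of open subsets if, for each point, the indices whose subset contains it form a contractible category \cite[Theorem A.3.1]{HA}. This holds by Lemma \ref{lem:fill}.
\end{proof}

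\subsection{Bands}

A \emph{band} is an open subset $U\subset\Sigma$ which is a finite disjoint union of strips. An arc \emph{spans} $U$ if it lies in one strip and joins its two boundary components. Let $\Cut(U)$ be the poset of systems of spanning arcs which meet every strip, under reverse inclusion. For a functor $G$, put
$$G(\Sigma;U):=\colim_{\Gamma\in\Cut(U)}G(\Sigma\setminus\Gamma).$$

Ordering the arcs across each strip gives a functor $\Cut(U)\to(\Delta^{op})^{\pi_0U}$. The diagram $\Gamma\mapsto\Sigma\setminus\Gamma$ is the pullback along it of the multisimplicial bar diagram. This functor is cofinal. Indeed, for one strip, the comma category at $[p]$ is the poset of chains of pairs $(\gamma,i)$, with $\gamma$ a spanning arc and $i\in[p]$. Here $(\gamma,i)<(\gamma',i')$ means that $\gamma$ is strictly to the left of $\gamma'$ and $i\le i'$. This order is directed, hence contractible.

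Thus $G(\Sigma;U)$ does not change when the strips are narrowed. For monoidal $G$ and a gluing configuration, $G(\Sigma;A)=G(\Sigma_L)\otimes_{G(A)}G(\Sigma_R)$. For disjoint bands we have
\begin{equation}\label{eq:fubini}
G(\Sigma;U\sqcup U')=\colim_{\Gamma\in\Cut(U)}G(\Sigma\setminus\Gamma;U').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:polygons}]
Let $F:\cP\to\mathcal C$ satisfy gluing for a polygon cut along one strip. By monoidality and \eqref{eq:fubini},
\begin{equation}\label{eq:polyglue}
F(P;U)\simeq F(P)\quad\text{for every band $U$ in $P\in\cP$.}
\end{equation}
Let $\bar F$ be the left Kan extension to $\cO$. It is $\E_k$-monoidal because $\cP_{/\Sigma\sqcup\Sigma'}\simeq\cP_{/\Sigma}\times\cP_{/\Sigma'}$. Lemma \ref{lem:svk} gives $\bar F(\Sigma)=\colim_{\Fill(\Sigma)}F(\Sigma\setminus\Gamma)$.

Whether a system of spanning arcs fills depends only on which strips it meets. Call $U$ \emph{filling} if $\Cut(U)\subset\Fill(\Sigma)$. Order the filling bands by declaring $U\le U'$ if every arc which spans $U$ also spans $U'$. Let $\Fill_U$ be the poset of filling systems of arcs which span $U$, and put $\Phi(U)=\colim_{\Fill_U}F(\Sigma\setminus\Gamma)$. For a chain in $\Fill(\Sigma)$, the $U$ such that $\Fill_U$ contains it form a codirected poset, as one sees from thin neighbourhoods of the largest system. So the colimit decomposes \cite[\S4.2.3]{HTT}:
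\begin{equation}\label{eq:decomp}
\bar F(\Sigma)\simeq\colim_U\Phi(U).
\end{equation}

For $J\subset\pi_0U$, let $U_J$ be the corresponding band. Recording which strips are met is a cocartesian fibration from $\Fill_U$ to the poset of $J$ with $U_J$ filling. Hence $\Phi(U)=\colim_JF(\Sigma;U_J)$. The transition maps are equivalences by \eqref{eq:fubini} and \eqref{eq:polyglue}, and the index poset has an initial object. So $F(\Sigma;U_J)\simeq\Phi(U)$ for each such $J$.

If $U\le U'$, choose $J\subset\pi_0U$ mapping bijectively to the image $J'$ of $\pi_0U$ in $\pi_0U'$. Then $F(\Sigma;U_J)\simeq F(\Sigma;U'_{J'})$, so $\Phi(U)\simeq\Phi(U')$. The same argument applies to the constant functor to spaces with value a point. For it, \eqref{eq:decomp} and Lemma \ref{lem:fill} show that the poset of filling bands is contractible. We conclude that $F(\Sigma;U)\simeq\bar F(\Sigma)$ for every filling $U$.

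An arbitrary band $U$, after narrowing, is part of a filling band $U\sqcup U'$. Then $U'$ is filling in each $\Sigma\setminus\Gamma$ with $\Gamma\in\Cut(U)$. So \eqref{eq:fubini} gives $\bar F(\Sigma;U)\simeq\bar F(\Sigma;U\sqcup U')\simeq\bar F(\Sigma)$. Thus $\bar F$ satisfies gluing.

Conversely, let $G:\cO\to\mathcal C$ satisfy gluing. Every surface has a gluing configuration with pieces in $\cP$, namely a neighbourhood of a filling system and the complement of that system. So the counit $\overline{G|_\cP}\to G$ is an equivalence.
\end{proof}

\section{Bypass categories}

In this section we axiomatize the category attached to a polygon. We show that it is rigid and that it exists over the sphere.

\subsection{Noncrossing partitions}

The \emph{rank} of a partition of a polygon $V$ is $|V|$ minus the number of blocks. Let $\NC(V,n)$ be the set of noncrossing partitions of rank $n$. We write $v\sim v'$ for vertices in one block, and call $v$ \emph{isolated} if $\{v\}$ is a block. Suppose $\rho\in\NC(V,n-1)$ has three blocks, any two of which can be merged without creating a crossing. The three resulting elements of $\NC(V,n)$ are called a \emph{triple}.

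Let $H(V)\subset\Z^V$ be the lattice of vectors with sum zero, with the bilinear form
$$\chi(h,h')=\sum_{v\le v'}h_vh'_{v'}.$$
Here $\le$ is any linear order inducing the cyclic order; the choice does not matter because the sums vanish. Whenever we single out a vertex $v$, we assume $|V|\ge2$ and write $u$ and $w$ for its predecessor and successor. Then
\begin{equation}\label{eq:chi}
\chi(h,v-u)=h_v,\qquad\chi(w-v,h)=-h_v.
\end{equation}

For a partition $\pi$, let $H(\pi)=\bigoplus H(B)$, the sum over its blocks. Let $[\pi]\in\Lambda^nH(V)$ be a generator of $\Lambda^nH(\pi)$, and put
$$\langle\pi,\pi'\rangle=\big|\Lambda^n\chi([\pi],[\pi'])\big|.$$
Disjoint noncrossing subsets give orthogonal lattices, and $\chi$ has determinant one on each $H(B)$. So $\Lambda^n\chi([\pi],[\pi])=1$. The classes of a triple, suitably signed, sum to zero.

Call a pair $(\pi,\pi')$ \emph{special} if, for some vertex $v$, one of the following holds:
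\begin{enumerate}
\item[(S1)] $v$ is isolated in both;
\item[(S2)] $v\sim w$ in both;
\item[(S3)] $v$ is isolated in $\pi$, and $u\sim v$ in $\pi'$;
\item[(S4)] $v\sim w$ in $\pi$, and $v$ is isolated in $\pi'$.
\end{enumerate}
By \eqref{eq:chi}, the pairing is unchanged by deleting $v$ in the first two cases, and is zero in the last two.

\begin{lemma}\label{lem:slide}
\leavevmode
\begin{enumerate}
\item Let $t\in\{u,w\}$, and suppose $v$ is neither isolated nor joined to $t$ in $\pi$. Then $\pi$ forms a triple with the following two partitions. In one, $v$ is moved to the block of $t$. In the other, $v$ is isolated and the rest of its block is merged with that of $t$.
\item If $|V|\ge2$ and $(\pi,\pi')$ is not special, there is a triple $(\pi',\pi_1,\pi_2)$ with $(\pi,\pi_1)$ of type (S1) or (S2), and $(\pi,\pi_2)$ of type (S3) or (S4).
\item For distinct members $\pi,\pi'$ of a triple, exactly one of $\langle\pi,\pi'\rangle$ and $\langle\pi',\pi\rangle$ vanishes.
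\end{enumerate}
\end{lemma}

\begin{proof}
For (1), split $v$ off its block, and use that the blocks of adjacent vertices can always be merged.

A noncrossing partition has a block which is an interval. So there is a vertex $v$ which is either isolated in $\pi$ or joined to $w$ in $\pi$. Applying (1) to $\pi'$, with $t=u$ or $t=w$ respectively, gives (2).

In (2) we have $\langle\pi,\pi'\rangle=\langle\pi,\pi_1\rangle$. By induction on $|V|$, all pairings are therefore $0$ or $1$. If $x,y,x+y$ are the classes of a triple, then $\Lambda^n\chi(x,y)+\Lambda^n\chi(y,x)=-1$. This gives (3).
\end{proof}

A \emph{weighted} object $(P,n)$ is an object $P=\coprod V_j$ of $\cP$ with a number $n_j\in\N$ for each component. We put $\NC(P,n)=\prod\NC(V_j,n_j)$, with the product pairing. A triple is now a triple in one component, with the other components fixed.

A \emph{line} in $\cA\in\St_R$ is a subcategory generated by a compact object $L$ for which $R\to\Hom(L,L)$ is an equivalence. Such an $L$ is a \emph{generator} of the line. It is unique up to tensoring with an invertible module.

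\begin{definition}
A \emph{bypass category} of type $(P,n)$ is a category $\cA\in\St_R$ with lines $\ell_\pi$, for $\pi\in\NC(P,n)$, such that:
\begin{enumerate}
\item[(B1)] the lines generate $\cA$;
\item[(B2)] the lines of each triple have generators which form an exact triangle, in some order;
\item[(B3)] $\Hom(\ell_\pi,\ell_{\pi'})=0$ whenever $\langle\pi,\pi'\rangle=0$.
\end{enumerate}
\end{definition}

If some $n_j\ge|V_j|$, this says that $\cA=0$. Tensor products and base changes of bypass categories are bypass categories. For connected $P$, Lemma \ref{lem:slide}(2) shows that, given (B2), \emph{it suffices to check (B3) on special pairs}.

Let $\cA$ have type $(V,n)$. Write $\cA^v$ for the subcategory generated by the lines with $v$ isolated, and $\cA^{vt}$ for that generated by the lines with $v\sim t$. Then $\cA^v$ and $\cA^{vw}$ are bypass categories, of types $(V\setminus v,n)$ and $(V\setminus v,n-1)$.

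\begin{lemma}\label{lem:collapse}
For $t\in\{u,w\}$, the functor $\cA^v\to\cA/\cA^{vt}$ is an equivalence. If $v\not\sim t$ in $\pi$, the quotient functor identifies $\ell_\pi$ with the line of the partition obtained by contracting the side $vt$.
\end{lemma}

\begin{proof}
By (B3), $\Hom(\cA^v,\cA^{vu})=0=\Hom(\cA^{vw},\cA^v)$. The triangles of Lemma \ref{lem:slide}(1) show that $\cA^v$ and $\cA^{vt}$ generate, so they form a semiorthogonal decomposition. The same triangles identify the image of $\ell_\pi$.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:third}
Let $A\to B\to C$ be a triangle as in (B2). Its three maps are nonzero, and any two of its lines determine the third.
\end{lemma}

\begin{proof}
If one map vanished, one generator would be the sum of shifts of the other two. The corresponding idempotent of $\pi_0R$ would act as $1$ on one summand and as $0$ on the other. This forces $R=0$.

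By Lemma \ref{lem:slide}(3) and (B3), the pairing therefore determines the cyclic order of the triangle, and $\Hom(A,C)=0$. So the line of $C$ is the right orthogonal of $A$ in the subcategory generated by $A$ and $B$. Now rotate the triangle.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\cA,\cA'$ be bypass categories of type $(P,n)$, with all $n_j<|V_j|$. A functor $\cA\to\cA'$ which maps each $\ell_\pi$ by an equivalence onto $\ell'_\pi$ is an equivalence. The space of such functors is a nonempty $\Pic(R)$-torsor.
\end{proposition}

\begin{proof}
We write the proof for $P=V=\{0,\dots,m-1\}$. In general, every notion below is taken componentwise, and each step changes one component.

A \emph{fan} is a partition in which every vertex outside the block $B_0$ of $0$ is isolated. We index fans by the tuples $S=(0<s_1<\dots<s_n)$ of nonzero elements of $B_0$.

\emph{Step 1: the fans determine everything.} Suppose $\pi$ is not a fan. Choose an outermost block $B\ne B_0$ with at least two elements, and let $x$ be its least element. Splitting $B$, we get blocks $B_0$, $\{x\}$, $B\setminus x$ which define a triple containing $\pi$. In its other two members the block of $0$ is larger. By descending induction on $|B_0|$ and Lemma \ref{lem:third}, the fan lines generate $\cA$ and determine all other lines.

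\emph{Step 2: morphisms between fans.} Write $S\le S'$ for the product order, and $S\preceq S'$ if
$$s_1\le s'_1<s_2\le s'_2<\dots<s_n\le s'_n.$$
Let $a_i\in H(V)$ be vertex $i$ minus vertex $0$, and put $a_S=a_{s_1}\wedge\dots\wedge a_{s_n}$. Then $\chi(a_i,a_j)$ is $1$ if $i\le j$ and $0$ otherwise. Hence $\Lambda^n\chi(a_S,a_{S'})$ is $1$ if $S\preceq S'$ and $0$ otherwise. Writing $L_S$ for generators, we get $\Hom(L_S,L_{S'})=0$ unless $S\preceq S'$.

Suppose $S''$ is obtained from $S'$ by increasing one entry by one. Then $S'$ and $S''$ lie in a triple whose third class is $a_{S''}-a_{S'}$. By Lemma \ref{lem:third}, any corresponding triangle has the form $L_{S'}\to L_{S''}\to C$, up to rotation. If $S\preceq S'$ and $S\preceq S''$, then $\Hom(L_S,C)=0$ by (B3). So $\Hom(L_S,L_{S'})\to\Hom(L_S,L_{S''})$ is an equivalence.

Now let $S\preceq S''$ be arbitrary. Every tuple $S\le S'\le S''$ is a fan with $S\preceq S'\preceq S''$. It follows that $\Hom(L_S,L_{S''})$ is invertible. With suitable generators, it is generated by the composite of the maps just described along any monotone path from $S$ to $S''$. In particular the compositions
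\begin{equation}\label{eq:comp}
\Hom(L_{S'},L_{S''})\otimes\Hom(L_S,L_{S'})\to\Hom(L_S,L_{S''})
\end{equation}
are equivalences.

A functor as in the statement carries our triangles to triangles of the same kind. So it is fully faithful on the fans, and hence is an equivalence.

\emph{Step 3: adding one fan at a time.} Choose a total order of the fans refining $\le$. For $S$ other than the first fan $(1,\dots,n)$, let $\cA_{<S}$ be generated by the earlier fans, and $\cA_{\le S}$ by these and $\ell_S$. We have $\Hom(\ell_S,\cA_{<S})=0$. So $\cA_{\le S}$ with its two subcategories is the same datum as $\cA_{<S}$, $\ell_S$ and the gluing functor $r:\ell_S\to\cA_{<S}$. Here $r$ is the restriction of the right adjoint to the inclusion of $\cA_{<S}$.

Put $S^-=(1,s_1+1,\dots,s_{n-1}+1)$. The fans $S'\ne S$ with $S'\preceq S$ form the interval $Q=[S^-,S)$ in the product order. It is nonempty. View $\cA_{<S}$ as the category of modules over the directed category on the earlier $L_{S'}$. Since $Q$ is convex, the modules supported on $Q$ are the modules over the full subcategory on $Q$. Among these, let $\ell$ consist of the modules $N$ for which
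$$N(S')\otimes\Hom(L_{S^-},L_{S'})\to N(S^-)$$
is an equivalence for all $S'\in Q$. They form the image of the fully faithful right adjoint to evaluation at $S^-$. So this evaluation is an equivalence $\ell\simeq\Mod_R$.

The subcategory $\ell$ depends only on $\cA_{<S}$ and its fan lines. By Step 2, in particular \eqref{eq:comp}, $r$ is an equivalence onto $\ell$. Hence an equivalence $\cA_{<S}\simeq\cA'_{<S}$ respecting fan lines has a contractible space of extensions to such an equivalence $\cA_{\le S}\simeq\cA'_{\le S}$.

By induction and Step 1, the space in the statement is the space of equivalences between the first fan lines. This is a $\Pic(R)$-torsor.
\end{proof}

\subsection{Existence}

Let $m=|V|$, and number the sides of $V$ by $\Z/m$, against the cyclic order. Consider the poset
$$\Pi=\{y\in\Z^{n+1}:y_0\le y_1\le\dots\le y_n\le y_0+m\},$$
and put $y_{n+1}=y_0+m$. Call $y$ \emph{degenerate} if two of $y_0,\dots,y_n$ represent the same side. Let $\cA(V,n)$ be the category of functors $X$ from $\Pi$ to spectra such that:
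\begin{itemize}
\item $X(y)=0$ for degenerate $y$;
\item whenever $y_i\le y'_i\le y_{i+1}$ for all $i$, the restriction of $X$ to the cube $\prod\{y_i,y'_i\}$ is bicartesian.
\end{itemize}
By pasting, it suffices to impose the second condition on unit cubes, with $y$ nondegenerate and $y'_i=y_i+1$. This is the paracyclic construction of \cite{DJW,Beckert}. The first three steps below are known from those papers; we include the short proofs.

Call two sides equivalent for $\pi\in\NC(V,n)$ if the chord between them separates no block of $\pi$. The classes are the blocks of the Kreweras complement of $\pi$. There are $n+1$ of them, and we call them \emph{regions}. Put
$$\ell_\pi=\{X\in\cA(V,n):X(y)=0\text{ whenever two entries of $y$ lie in one region}\}.$$

\begin{proposition}\label{prop:exist}
These subcategories make $\cA(V,n)$ a bypass category over $\SS$.
\end{proposition}

\begin{proof}
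The cases $n=0$ and $m=1$ are immediate. We assume $n\ge1$, $m\ge2$, and induct on $m$.

\emph{Step 1: slices.} Restriction identifies $\cA(V,n)$ with the functors on $\{y_0=0\}$ which vanish on degenerate tuples. To see this, add the points with $y_0>0$ one at a time, in lexicographic order. Each new point $y$ is maximal. If it is degenerate, right Kan extension gives it the value zero. Otherwise, the punctured unit cube below $y$ is cofinal among the points below $y$, because $y'\mapsto\max(y',y-(1,\dots,1))$ is left adjoint to its inclusion. So left Kan extension imposes exactly the condition on that cube. The points with $y_0<0$ are added dually.

In particular, $X=0$ if it vanishes on all tuples containing a given side. Also, the cube with $y'_i=y_{i+1}$ has at most two nondegenerate vertices, so
\begin{equation}\label{eq:shift}
X(y_1,\dots,y_n,y_0+m)\simeq\Sigma^nX(y).
\end{equation}
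Thus whether $X(y)$ vanishes depends only on the sides occurring in $y$.

\emph{Step 2: faces and degeneracies.} For a side $e$, let $d_e:\cA(V,n)\to\cA(V/e,n)$ be restriction to the tuples avoiding $e$. For a vertex $v$, with sides $a=uv$ and $b=vw$, we have $V/a\cong V\setminus v\cong V/b$. Let $s:\cA(V\setminus v,n)\to\cA(V,n)$ be pullback along the map identifying $a$ and $b$. Then $d_as=d_bs=\mathrm{id}$. Since $a=b+1$, adjunctions between the maps of posets give $d_b\dashv s\dashv d_a$. Hence $s$ is fully faithful, its image and $\ker d_b$ generate, and
\begin{equation}\label{eq:sod}
\Hom(\operatorname{im}s,\ker d_a)=0=\Hom(\ker d_b,\operatorname{im}s).
\end{equation}
The inclusions of $\operatorname{im}s$ and $\ker d_b$ preserve compact objects, because their right adjoints preserve colimits.

\emph{Step 3: kernels.} We claim that $X\mapsto X(e,-)$ identifies $\ker d_e$ with $\cA(V/e,n-1)$. Take $e=0$. By Step 1, $\cA(V,n)$ is the category of functors on $W=\{1\le y_1\le\dots\le y_n\le m-1\}$ which vanish on degenerate tuples.

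If $X\in\ker d_0$, its unit cubes in $W$ are bicartesian. Indeed, each is the face $y_0=0$ of a unit cube of $\Pi$ on whose face $y_0=1$ the functor vanishes. Conversely, suppose they are bicartesian, and let $0<y_0<\dots<y_n<m$. Consider the cube from $(0,y_0,\dots,y_{n-1})$ to $y$. Its face with first entry $0$ is bicartesian by pasting, and $y$ is the only nondegenerate vertex of the opposite face. So $X(y)=0$, and $X\in\ker d_0$.

Finally, restriction identifies $\cA(V/e,n-1)$ with the functors on $W$ of this kind. This holds because, by the argument of Step 1, both categories restrict by equivalences to the slice $y_1=1$.

\emph{Step 4: the axioms.} Suppose $v$ is isolated in $\pi$ and $X\in\ell_\pi$. The cone of $sd_aX\to X$ vanishes on tuples avoiding $a$, and on tuples containing both $a$ and $b$. So it vanishes on all tuples containing $b$, and is zero. Thus $\ell_\pi=s(\ell_{\pi\setminus v})$.

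Suppose instead that the ends of a side $e$ are joined in $\pi$. Then $\{e\}$ is a region, so $\ell_\pi\subset\ker d_e$, and Step 3 identifies $\ell_\pi$ with $\ell_{\pi/e}$. One of these two cases always occurs. By induction, each $\ell_\pi$ is a line and (B1) holds.

Consider the triple defined by three blocks of $\rho$. If $\rho$ joins two adjacent vertices, or has an isolated vertex outside the three blocks, then (B2) for it follows by induction. Suppose neither holds. A block with at least two elements would have a gap containing none of the three blocks. That gap would be empty or contain an interval block, and both are excluded. So all blocks are singletons, and $V=T$, $n=1$. In that case the three lines are defined by the vanishing of the source, target or cone of $X(0,1)\to X(0,2)$, and (B2) is clear.

For special pairs, (B3) follows from induction and \eqref{eq:sod}. This suffices.
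\end{proof}

\section{The anomaly}

Call an $\E_k$-monoidal functor $\cP\to\St_R^\kappa$ a \emph{polygon theory} if it satisfies (a)--(c) of Definition \ref{def:theory}, and gluing for a polygon cut along one strip. In this section we identify polygon theories with multiplicative families of bypass categories, and deduce Theorem \ref{thm:main}.

\subsection{Attaching a triangle}

Let $F$ be a monoidal functor on $\cP$ satisfying (a)--(c), and let $\epsilon$ generate $F_1(I)$. Regard $F(T)$ as a left $F(I)$-module through the side $uw$. Choose generators $L_a,L_b$ for the sides $a=uv$ and $b=vw$ so that $L_a\to\epsilon\cdot1\to L_b$ is exact. For a right $F(I)$-module $N$, define
$$i,\,j_a,\,j_b:\ N\to N\otimes_{F(I)}F(T)$$
by tensoring with $1$, $L_a$, $L_b$. There are exact triangles
\begin{equation}\label{eq:eartriangle}
j_aX\to i(X\epsilon)\to j_bX.
\end{equation}
The next lemma is a one-sided version of \cite[Theorem 5.5]{SZ}.

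\begin{lemma}\label{lem:ear}
The functors $i$ and $j_b$ are fully faithful and preserve compact objects, and their images generate. Moreover $\Hom(iX,j_aY)=0=\Hom(j_bY,iX)$.
\end{lemma}

\begin{proof}
Take $N=F(I)$ first. By (a)--(c), checked in weights $0,1,2$, all three functors are fully faithful. The image of $i$ forms a semiorthogonal decomposition of $F(T)$ with the image of either $j_a$ or $j_b$, in the stated directions. The pieces are submodules closed under colimits. So the projections are colimit preserving module functors, and the adjunctions and fibre sequences which express the decompositions are $F(I)$-linear. They are therefore preserved by $N\otimes_{F(I)}-$. The right adjoints of $i$ and $j_b$ are among the projections, which gives compactness.
\end{proof}

An embedding $g:I^{\sqcup n}\to P$ defines a graph on the vertices of $P$. Let $L_g\in F_n(P)$ be the image of $\epsilon^{\otimes n}$. Reordering or reversing the strips changes $L_g$ by an invertible module.

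\begin{proposition}\label{prop:theorytobypass}
Let $F$ be a polygon theory. If $g:I^{\sqcup n}\to V$ is a forest, with partition into components $\pi$, then $L_g$ generates a line $\ell_\pi$ depending only on $\pi$. Otherwise $L_g=0$. These lines make $F_n(V)$ a bypass category.
\end{proposition}

\begin{proof}
We induct on $|V|$; the case $V=D$ is (a). For any vertex $v$, the polygon $V$ is obtained by attaching a triangle to $V\setminus v$. So Lemma \ref{lem:ear} describes $F(V)$, with $N=F(V\setminus v)$. In particular $F_n(V)=0$ for $n\ge|V|$. Let $p:F(V)\to F(V\setminus v)$ be the projection with $pi=0$ and $pj_b=\mathrm{id}$. It restricts to an equivalence between the top weights.

Suppose $g$ is a spanning tree. Choose $v$ to be a leaf, with edge $vz$, and let $g'$ be the rest of the tree. If $z=w$, then $L_g$ is $j_bL_{g'}$ up to an invertible module. Otherwise $vz$ is a side of a triangle $vwz$ embedded disjointly from $g'$. This gives an exact triangle relating $j_bL_{g'}$, $L_g$ and an object in the image of $i$. In both cases $pL_g$ is $L_{g'}$ up to an invertible module. So $L_g$ is a generator of $F_{|V|-1}(V)\simeq\Mod_R$.

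A general $g$ factors through the disjoint union of the polygons spanned by its components. A component with a cycle has at least as many edges as vertices, so then $L_g=0$. For a forest, $L_g$ depends only on $\pi$, up to an invertible module. Some vertex $v$ is isolated in $\pi$ or joined to $w$. Hence $\ell_\pi$ is the image of a line under $i$ or $j_b$, and is itself a line.

Axiom (B1) follows from Lemma \ref{lem:ear}. For (B2), take a forest representing $\rho$ and a triangle, embedded disjointly from it, with one vertex in each of the three blocks; then apply (b). For special pairs, (B3) follows from induction and Lemma \ref{lem:ear}.
\end{proof}

By monoidality, $F(P)=\bigoplus_nF(P,n)$ is a sum of bypass categories, indexed by the weightings $n$ of $P$. Given $f:P\to Q$, call $\pi$ \emph{$f$-degenerate} if $H(\pi)\to\Z^Q$ is not injective. Equivalently, the image of a forest for $\pi$ has a cycle. Otherwise the image is a forest, whose partition we call $f\pi$. Since $F(f)L_g=L_{fg}$, we have:
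\begin{equation}\label{eq:lines}
\text{$F(f)$ kills $\ell_\pi$ if $\pi$ is $f$-degenerate, and otherwise maps it by an equivalence onto $\ell_{f\pi}$.}
\end{equation}

\subsection{Families of bypass categories}

Let $\cP^\N$ be the category of weighted objects, in which a morphism adds the weights of components with a common target. Let $\cJ\subset\cP^\N$ consist of the objects with all $n_j<|V_j|$, and the morphisms which are injective on vertices. Such a morphism $f$ has no degenerate partitions, and $\pi\mapsto f\pi$ preserves triples and pairings.

Let $\mathscr B_R\to\cJ$ be the following symmetric monoidal category over $\cJ$. An object over $(P,n)$ is a bypass category of that type. A morphism over $f$ is a functor which maps each $\ell_\pi$ by an equivalence onto $\ell_{f\pi}$.

The lines $\ell_{f\pi}$ generate a bypass category of type $(P,n)$. So by Proposition \ref{prop:rigid}, $\mathscr B_R\to\cJ$ is a right fibration. By Propositions \ref{prop:rigid} and \ref{prop:exist}, its fibres are torsors under the fibre over the empty surface, which is $B\Pic(R)$. Restriction and tensor product are equivariant, and an equivariant map of torsors is an equivalence. Hence $\mathscr B_R$ is classified by an $\E_\infty$-map
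$$\alpha_R:|\cJ|\to B^2\Pic(R).$$
Base change shows that $\alpha_R$ is the image of $\alpha:=\alpha_\SS$.

A \emph{family} is an $\E_k$-monoidal functor $G:\cJ\to\St_R^\kappa$ which sends $(P,n)$ to a bypass category of that type, placed in weight $\sum n_j$, and sends morphisms to functors as above. Thus families are the $\E_k$-monoidal sections of $\mathscr B_R$ twisted by $\kappa$. Equivalently, they are the null-homotopies of the $\E_k$-map $\alpha_R+\kappa\circ\mathrm{wt}$, where $\mathrm{wt}$ is the total weight.

\begin{lemma}\label{lem:blowup}
In the comma category of $\cJ\to\cP^\N$ over $(V,n)$, consider the objects $(\tilde V,n)\to(V,n)$ with $\tilde V$ connected and with more than $n$ vertices in each fibre. They form a cofinal and contractible subcategory $\mathscr L$.
\end{lemma}

\begin{proof}
The category $\mathscr L$ is a product, over the vertices of $V$, of categories of linear orders of size greater than $n$ and their injections. A factorization of $P\to V$ through $\tilde V$ is an order preserving injection of each fibre $Y_0$ into the corresponding fibre $Y$. For fixed $Y_0$, possibly empty, the category of such injections is contracted by the natural maps $Y\to Y\star[n]\leftarrow Y_0\star[n]$.
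\end{proof}

\begin{proposition}\label{prop:families}
Restriction to $\cJ$ is an equivalence from the space of polygon theories to the space of families.
\end{proposition}

\begin{proof}
A polygon theory gives a family $(P,n)\mapsto F(P,n)$, by Proposition \ref{prop:theorytobypass} and \eqref{eq:lines}.

Conversely, let $G$ be a family, and let $G^+$ be its left Kan extension along $\cJ\to\cP$. It is $\E_k$-monoidal, since the comma category over a disjoint union is a product. Let $K(Q)\subset G^+(Q)$ be generated by the images of all $f$-degenerate lines, for all $f:P\to Q$. These subcategories are preserved by morphisms. Moreover $K(Q\sqcup Q')$ is generated by $K(Q)\otimes G^+(Q')$ and $G^+(Q)\otimes K(Q')$. So $F:=G^+/K$ is an $\E_k$-monoidal functor on $\cP$.

By Lemma \ref{lem:blowup}, $F_n(V)$ is the colimit over $\mathscr L$ of the quotients of $G(\tilde V,n)$ by their degenerate lines. Choose a section $V\to\tilde V$, and remove the other vertices one at a time, contracting sides within the fibres. Lemma \ref{lem:collapse} shows that $G(V,n)$ maps by an equivalence to the quotient; here $G(V,n)$ means zero if $n\ge|V|$. It also shows that each nondegenerate line goes to the line of its image partition.

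All transition functors over $\mathscr L$ are therefore equivalences. As $\mathscr L$ is contractible, the unit $G(V,n)\to F_n(V)$ is an equivalence. Factoring a morphism through some $\tilde V$, we see that \eqref{eq:lines} holds. Conditions (a)--(c) follow, using Proposition \ref{prop:rigid} for (b).

We next check gluing for the attachment of a triangle. Consider
$$\Phi:F(V\setminus v)\otimes_{F(I)}F(T)\to F(V).$$
By \eqref{eq:lines} and Proposition \ref{prop:rigid}, $\Phi i$ and $\Phi j_b$ are equivalences onto $F(V)^v$ and $F(V)^{vw}$, which generate. Also $\Phi j_a$ lands in $F(V)^{vu}$. So both vanishing statements of Lemma \ref{lem:ear} remain true after applying $\Phi$. By \eqref{eq:eartriangle}, $\Hom(iX,j_bY)\simeq\Hom(iX,i(Y\epsilon))$, both before and after applying $\Phi$. Thus $\Phi$ is fully faithful on a set of compact generators and carries them to compact generators. It is an equivalence.

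Now let a strip $U$ cut $V$ into polygons $V_1$ and $V_2$. They cannot both be $D$, so assume $|V_2|\ge2$. If $|V_2|=2$, then $F(V_2)$ is the free module and there is nothing to prove. We have just treated $|V_2|=3$. Otherwise choose a strip $U'$ in $V_2$ which cuts off a triangle away from $U$. By \eqref{eq:fubini}, the triangle case, and induction on $|V_2|$,
$$F(V;U)\simeq F(V;U\sqcup U')\simeq F(V;U')\simeq F(V).$$
So $F$ is a polygon theory which restricts to $G$.

Finally, suppose $G$ is the restriction of a polygon theory $F'$. The counit $G^+\to F'$ kills $K$ by \eqref{eq:lines}. The induced map $F\to F'$ is an equivalence, because its composite with the unit is the identity. Hence the two constructions are inverse.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to identify $|\cJ|$. Let $\Disk$ be the category of finite disjoint unions of oriented open discs and their embeddings, and define $\Disk^\N$ as before. Symmetric powers of a disc are contractible, so
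$$|\Disk^\N|=\colim_{U\in\Disk}\N^{\pi_0U}\simeq\colim_{U\in\Disk}\coprod_n\Sym^nU.$$
We may model $\Disk$ by the framed little discs, whose embeddings $z\mapsto az+b$ are holomorphic. The tangent bundles of the $\Sym^nU$ are then compatible with embeddings and disjoint unions. They define an $\E_\infty$-map $|\Disk^\N|\to\coprod BU(n)$, whose group completion is the map $\tau$ of the introduction.

\begin{proposition}\label{prop:base}
Taking interiors gives an equivalence of $\E_\infty$-monoids $|\cJ|\simeq|\Disk^\N|$. Their group completion is $\Omega^\infty\M$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:blowup} and Quillen's Theorem A give $|\cJ|\simeq|\cP^\N|$. So for the first claim it suffices to show that $\cP\to\Disk$ is cofinal. That is, for each $r$, the category $X_r$ of objects of $\cP$ with $r$ distinct, labelled, framed interior points should be contractible.

Let $X'_r\subset X_r$ be the full subcategory with exactly one point in each component. Then $X'_r\simeq(X'_1)^r$. Framing a point of a polygon amounts to choosing a universal cover of its boundary circle. So $X'_1$ is the paracyclic category, which is contractible \cite[Theorem B.3]{NikolausScholze}.

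For $(Q,z)\in X_r$, Lemma \ref{lem:svk} expresses the presheaf $\mathrm{Map}(-,(Q,z))$ on $X'_r$ as a colimit over $\Fill(Q,z)$. Its terms are representable, by the union of the marked components of $Q\setminus\Gamma$. So the comma category of $X'_r$ over $(Q,z)$ has classifying space $|\Fill(Q,z)|$, which is contractible. By Theorem A again, $|X_r|\simeq|X'_r|$.

For the second claim, let $Y$ be a connective spectrum. An $\E_\infty$-map $|\Disk^\N|\to\Omega^\infty Y$ is a map $\N\to\Omega^\infty Y$ of algebras over the framed little discs. By the equivariant recognition principle \cite{SW}, this is a pointed, homotopy $SO(2)$-equivariant map
$$B^2\N\to\Omega^\infty(S^{\mathbb C}\wedge Y).$$
Here $B^2\N=\CP$, and the action on it is trivial because its pointed automorphisms form a discrete group. Such maps are therefore the maps of spectra from $(\Sigma^\infty\CP\wedge S^{-\mathbb C})_{hSO(2)}=\M$ to $Y$.
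\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:polygons}, Heegaard--Floer theories are polygon theories. By Proposition \ref{prop:families}, these are the null-homotopies of $\alpha_R+\kappa\circ\mathrm{wt}$ on $|\cJ|$. The target $B^2\Pic(R)$ is grouplike, so Proposition \ref{prop:base} lets us replace $|\cJ|$ by $\Omega^\infty\M$. Each step commutes with base change.
\end{proof}

\section{Calculations}\label{sec:calc}

\subsection{The leading term}

Since $\pi_0\Pic(\SS)=\Z$, a map $\M\to\Sigma^2\pic(\SS)$ has a \emph{degree} in $H^2(\M;\Z)$. Let $l\in H^2(\CP)$ and $t\in H^2(BSO(2))$ be the generators. Under the Thom isomorphism, $H^2(\M;\Z)$ is free on $l^2$ and $lt$.

A single disc of weight $n$ gives a map $\iota_n:BSO(2)\to\Omega^\infty\M$. It is induced by the equivariant map $S^{\mathbb C}\to\CP$ of degree $n$, which pulls $l$ back to $n$ times the Thom class. The square of the Thom class is $t$ times the Thom class. Hence
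\begin{equation}\label{eq:iota}
\iota_n^*(l^2)=n^2t,\qquad\iota_n^*(lt)=nt.
\end{equation}

\begin{lemma}\label{lem:degree}
The degrees of $\alpha$ and $\mu$ are each $\pm(l^2+lt)$.
\end{lemma}

\begin{proof}
Let $V$ be a polygon with $m>n$ vertices. The automorphisms of $(V,n)\in\cJ$ give the restriction of $\iota_n$ to $B\Z/m$. On $B\Z/m$, the degree of $\alpha$ classifies a central extension of $\Z/m$ by $\Z$. This extension is the group of isomorphism classes of autoequivalences of $\cA(V,n)$, each with a rotation according to which it permutes the lines.

Translation by $(1,\dots,1)$ on $\Pi$ lifts a generating rotation. By Proposition \ref{prop:rigid}, its $m$-th power is a shift. Applying \eqref{eq:shift} $n+1$ times shows that this shift is $\Sigma^{n(n+1)}$. So the class in $H^2(B\Z/m;\Z)=\Z/m$ is $\pm n(n+1)$, with a sign independent of $m$ and $n$. As $m$ is arbitrarily large, $\iota_n^*\deg\alpha=\pm n(n+1)t$.

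The restriction of $\partial$ along the Bott map $\Sigma^2ku\to ku$ is the double suspension of realification, up to sign. So the degree of $\Sigma^2J\circ\partial$ on $BU$ is $\pm2c_1$. Rotation acts on the tangent space of $\Sym^n\mathbb C$ at the origin with weights $1,\dots,n$. Hence $\iota_n^*\deg\mu=\pm n(n+1)t$ as well. Now apply \eqref{eq:iota}.
\end{proof}

We fix the sign of $\partial$ so that the two degrees agree. The opposite sign corresponds to the conjugate complex structure.

\begin{proof}[Proof of Theorem \ref{thm:maslov}]
By base change we may assume that $R$ is even. By Lemma \ref{lem:degree}, $\alpha_R-\mu_R$ lifts to $\Sigma^3gl_1(R)$. This spectrum has homotopy only in odd degrees, while $\M$ has only even cells. So a null-homotopy can be built cell by cell.
\end{proof}

\subsection{Which coefficients occur}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Write $\nu_R:ku\to\Sigma^2\pic(R)$ for the base change of $\Sigma^2J\circ\partial$, so that $\mu_R=\nu_R\circ\tau$.

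(1) The null-homotopies in Theorem \ref{thm:main}, if there are any, form a torsor under the $\E_k$-maps $\Omega^\infty\M\to B\Pic(R)$.

(2) The map $\kappa\circ\mathrm{wt}\circ\iota_1$ is constant. So if a theory exists, $\alpha_R\circ\iota_1$ is null. Its class in $H^2(BSO(2);\pi_0\Pic(R))$ is $\pm2t\otimes[\Sigma R]$, whence $\Sigma^2R\simeq R$.

Conversely, let $R$ be even with $\Sigma^2R\simeq R$. By Theorem \ref{thm:maslov}, it suffices to show that $\Omega^\infty\nu_R$ is null as an $\E_1$-map, that is, that its delooping $U\to B^3\Pic(R)$ is null. This is a map of $H$-spaces, and multiplication gives $S^1\times SU\simeq U$. On $S^1$ the map is null because the target is simply connected.

On $SU$ it is the loop of a composite $BSU\to BU\to B^4\Pic(R)$. The space $BSU$ has only even cells, and the only even homotopy group of the target is $\pi_4=\pi_0\Pic(R)$. So the sole obstruction lies in $H^4(BSU;\pi_0\Pic(R))$. It is $[\Sigma R]$ times the restriction of a class in $H^4(BU;\Z)$ which is additive under direct sum. Such a class is a multiple of $c_1^2-2c_2$, so it is even on $BSU$. The obstruction vanishes.

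(3) The ring $MUP$ is even, and is the Thom spectrum of $ku\to ko\to\pic(\SS)$. So this map becomes null in $\pic(MUP)$. Hence $\nu_{MUP}$ vanishes on $\Sigma^2ku$, and factors through the cofibre $H\Z$ of the Bott map. Let $-\kappa_0$ be the resulting map. Then $\alpha_{MUP}+\kappa_0\circ\mathrm{wt}$ is null.

Consider the $\E_\infty$-map $MUP\to\Z[u^{\pm1}]$ which truncates each summand $\Sigma^{2n}MU$ to $\Sigma^{2n}H\Z$. By (1), it remains to lift any map $\M\to\Sigma\pic(\Z[u^{\pm1}])$ to $\Sigma\pic(MUP)$. Since $\M$ has no odd cohomology, the map lifts to $\Sigma^2gl_1(\Z[u^{\pm1}])$. The map $gl_1(MUP)\to gl_1(\Z[u^{\pm1}])$ is surjective on homotopy groups, so its fibre has only even homotopy. As $\M$ has only even cells, there is no obstruction to a further lift.

(4) If $\alpha_R$ is null as a map of spectra, then $(l^2+lt)\otimes[\Sigma R]$ vanishes in $H^2(\M;\Z)\otimes\pi_0\Pic(R)$. So $\Sigma R\simeq R$. Finally, $MOP$ is an $MUP$-algebra, and $J$ becomes null in $\pic(MOP)$. So $\alpha_{MOP}\simeq\mu_{MOP}$ is null.
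\end{proof}

\end{document}
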